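\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\cG{{\mathcal G}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{observation}[theorem]{Observation}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{Algorithm}{Algorithm}

\title{Parametric shortest-path trees via root maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T90 (05C12, 68R10, 90C31)}
\keywords{parametric shortest paths; interval weights; reduced costs}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Joswig and Schr\"oter on shortest-path trees in
  directed graphs with interval weights.
  Their bound on the number of trees follows from one injection: such a tree is determined by
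  the first variable arc on each of its paths.
  We also prove that their algorithm reaches every region, although it may miss a tree which is
  optimal for no choice of the weights.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
If the arc weights of a directed graph are generic numbers, the shortest paths to a fixed target
form a unique tree.
If some weights are only known to lie in intervals, many trees compete.
Joswig and Schr\"oter \cite{JS} studied this situation from the viewpoint of tropical geometry.
Their main result \cite[Theorem~18]{JS} bounds the number of these trees and the cost of an
algorithm which enumerates them.
This note gives a simpler proof.

We work in the setting of \cite[\S3]{JS}.
The directed graph $\Gamma$ has $n$ nodes and $m$ arcs, no two of them parallel, and a target $t$
which can be reached from every node.
There are $k$ \emph{variable} arcs, each weighted by a variable $x_i$ of its own with bounds
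$0\leq\lambda_i<\mu_i\leq\infty$.
All other arcs have nonnegative \emph{constant} weights.
One says that the weighted adjacency matrix $D$ has \emph{separated variables}.
We write $d_e$ for the weight of an arc~$e$, $d(Q)$ for the weight of a path~$Q$, and
\[
  B \ := \ \{\, z\in\RR^k \mid \lambda_i\leq z_i\leq\mu_i \text{ for all } i \,\} \enspace .
\]
Let $W$ be the list of all constant weights, lower bounds and finite upper bounds.
Throughout, $D$ is \emph{generic}, meaning that distinct sublists of $W$ have distinct sums.
Equivalently, no nonempty signed sum of distinct entries of $W$ vanishes.
In particular, all weights are positive on~$B$.

The substantial part of the theorem is that there are at most
\[
  \Phi(n,k) \ := \ \sum_{i=0}^k \binom{k}{i} (i+1)^{n-i-1}
\]
shortest-path trees.
The argument in \cite{JS} fixes the variable arcs of a tree and contracts constant arcs until a
graph of a special shape remains.
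Such graphs are treated in two lemmas, by a recursion and by a subdivision with perturbed weights.
Then the contraction is undone, and each restored node is classified by the first variable arc on
its path.
We borrow this last idea and apply it to \emph{all} nodes at once.
Summing reduced costs along one path shows that the classification already determines the tree,
so the contraction and both lemmas disappear.
That their second lemma can be avoided is mentioned, without an argument, in
\cite[Remark~22]{JS}; we know of no published proof which does so.

The correctness of the algorithm depends on a connectivity statement, which is asserted without
proof in \cite[Remark~12]{JS}.
We prove it by showing that the trees which are optimal at one point of $B$ are connected by
exchanges of arcs, and then using that $B$ is connected.
This pattern is known from parametric optimization; see Ehrgott \cite{Ehr} for matroid bases,
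Bachtler, Fritz and Ruzika \cite[Theorem~3.11]{BFR} for two objectives, and Arnstr\"om and Axehill
\cite[Theorem~1]{AA} for quadratic programs.
Exchanging arcs in parametric shortest-path trees goes back at least to Karp and Orlin \cite{KO}.
For the related task of listing paths, rather than trees, see Masing, Lindner and Bortoletto
\cite{MLB}.
The only results we import are Cayley's count $n^{n-2}$ of the trees on $n$ labeled nodes
\cite{Cay}, and the fact that Dijkstra's algorithm finds a shortest-path tree for nonnegative
numerical weights in $O(n^2)$ time and $O(n+m)$ space \cite[\S7.2]{Sch}.

Two phrases in \cite[Theorem~18]{JS} must be read in their context.
The trees which the algorithm computes are those connected to its initial tree, as specified in
\cite[Corollary~19]{JS}.
The regions of the Kleene star $D^*$ are those of its column~$t$, as in the paragraph preceding
\cite[Lemma~8]{JS}.
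We state and prove the theorem in this sense.
Example~\ref{ex:isolated} shows that it would be false with all trees, or with all columns.

Section~\ref{sec:count} contains the injection.
In Section~\ref{sec:traverse} we analyze the algorithm and prove the theorem, and
Section~\ref{sec:concluding} closes with two comments on the scope of the argument.

\section{Encoding a shortest-path tree by its root map}
\label{sec:count}
\noindent
By a \emph{tree} we mean a spanning tree of $\Gamma$ directed toward~$t$.
For a tree $T$ let $p^T_v$ be the weight of its path from $v$ to~$t$.
The \emph{reduced cost} of an arc $e=(v,w)$ is the affine function
\[
  c^T_e \ := \ d_e + p^T_w - p^T_v \enspace .
\]
Along any path $Q$ in $\Gamma$, say from $u$ to $u'$, the reduced costs telescope:
\begin{equation}\label{eq:telescope}
  \sum_{e\in Q} c^T_e \ = \ d(Q) - \bigl(p^T_u - p^T_{u'}\bigr) \enspace .
\end{equation}
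Functions are ordered pointwise on $B$, and $f<g$ stands for $f\leq g$ and $f\neq g$.
As in \cite{JS}, we call $T$ a \emph{shortest-path tree} if $c^T_e\not<0$ for every arc~$e$.

Let $A(T)$ be the set of variable arcs in~$T$.
Deleting them leaves a forest of constant arcs, whose roots are $t$ and the tails of the arcs
in~$A(T)$.
The \emph{root map} $r_T$ sends each node to the root of its component.

\begin{lemma}\label{lem:injection}
  A shortest-path tree $T$ is determined by $A(T)$ and $r_T$.
\end{lemma}

\begin{proof}
  Let $T$ and $T'$ be shortest-path trees with the same variable arcs and the same root map~$r$.
  Fix a node $u$, and let $Q$ and $Q'$ be the paths from $u$ to $r(u)$ in $T$ and $T'$,
  respectively.
  Both consist of constant arcs.
  If $e=(v,w)$ lies on $Q'$, then $r(v)=r(w)=r(u)$, and so $p^T_v$ and $p^T_w$ both differ from
  $p^T_{r(u)}$ by a constant.
  Hence $c^T_e$ is constant, and $c^T_e\not<0$ means $c^T_e\geq 0$.
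  Summing over $Q'$, we get $d(Q')-d(Q)\geq 0$ from \eqref{eq:telescope}.
  By symmetry $d(Q)=d(Q')$, and genericity gives $Q=Q'$.
  Since $u$ was arbitrary, the two forests agree, and $T=T'$.
\end{proof}

\section{Traversing the shortest-path trees}
\label{sec:traverse}
\noindent
For $z\in B$ let $\delta_v(z)$ be the distance from $v$ to $t$ when the weights are evaluated
at~$z$.
The functions $\delta_v$ form the column $t$ of the Kleene star~$D^*$.
A \emph{region} is a $k$-dimensional polyhedron of the form
$\{z\in B \mid \delta_v(z)=f_v(z) \text{ for all } v\}$, where each $f_v$ is the weight of some
path from $v$ to~$t$.
The \emph{cell} of a tree $T$ is the polyhedron
\[
  P(T) \ := \ \{\, z\in B \mid c^T_e(z)\geq 0 \text{ for all arcs } e \,\} \enspace .
\]
We first record two elementary facts; for the first one cf.\ \cite[Lemma~8]{JS}.

\begin{observation}\label{obs:cells}
  A point $z\in B$ lies in $P(T)$ if and only if $p^T_v(z)=\delta_v(z)$ for all~$v$.
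  One direction is \eqref{eq:telescope} with $u'=t$, and the other is the triangle inequality.
  Thus the cells cover $B$, by Dijkstra's algorithm.
  Moreover, every region is a cell.
  Indeed, it meets one of the finitely many cells $P(T)$ in a $k$-dimensional set.
  There the affine functions $f_v$ and $p^T_v$ agree, and so they agree everywhere.
\end{observation}

\begin{observation}\label{obs:positive}
  A tree $T$ is a shortest-path tree if and only if, for each arc $e\notin T$, the function
  $c^T_e$ is positive somewhere on~$B$.
  To see this it suffices to rule out $\sup_B c^T_e=0$.
  After cancellation, $c^T_e$ is a signed sum of the weights of distinct arcs, one of which is~$e$.
  Its supremum arises by setting each variable to its upper or lower bound, according to its sign.
  The result is $\infty$ or a nonempty signed sum of distinct entries of $W$, and this is not zero.
\end{observation}

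Let $\cG$ be the graph on the shortest-path trees in which two trees are adjacent if one arises
from the other by exchanging a single arc.

\begin{lemma}\label{lem:connected}
  The trees with nonempty cell are shortest-path trees, and they all lie in one connected
  component of~$\cG$.
\end{lemma}

\begin{proof}
  If $P(T)\neq\emptyset$, then $\sup_B c^T_e\geq 0$ for each $e\notin T$.
  We just saw that equality is impossible, so $T$ is a shortest-path tree.

  Fix $z\in B$, and call an arc $e=(v,w)$ \emph{tight} if $\delta_v(z)=d_e(z)+\delta_w(z)$.
  By Observation~\ref{obs:cells} we have $z\in P(T)$ precisely if all arcs of $T$ are tight.
  The distance to $t$ strictly decreases along tight arcs, so \emph{every} choice of one outgoing
  tight arc at each node $v\neq t$ is a tree.
  Changing the choice at one node at a time, we see that any two trees whose cells contain $z$ are
  connected in~$\cG$.

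  Now take a component of $\cG$ which contains a tree with nonempty cell.
  Let $B_1$ be the union of the cells of its trees, and let $B_2$ be the union of the cells of all
  other trees.
  These two closed sets cover $B$, and they are disjoint by the previous paragraph.
  As $B$ is connected, $B_2$ is empty.
\end{proof}

The following procedure restates \cite[Algorithms~1 and~2]{JS}.

\begin{Algorithm}[Joswig and Schr\"oter]\label{alg:traverse}
  Start a queue with the tree which Dijkstra's algorithm finds for
  $z=(\lambda_1,\dots,\lambda_k)$.
  Until the queue is empty, remove a tree $T$ from it and treat each arc $e=(v,w)$ for which
  $c^T_e$ takes both signs on $B$ as follows.
  Record the inequality $c^T_e\geq 0$, and form $T'$ by substituting $e$ for the arc of $T$ which
  leaves~$v$.
  Append $T'$ to the queue if it is a shortest-path tree that has never been queued.
  When all arcs are done, output $T$ and $p^T$ with the recorded inequalities.
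\end{Algorithm}

Here $T'$ is always a tree.
For if $v$ were on the path in $T$ from $w$ to $t$, then $c^T_e$ would be the weight of a cycle and
thus positive throughout~$B$.
Complexity bounds refer to the unit cost model, with the factor $k$ read as $1$ if $k=0$.

\begin{theorem}[{\cite[Theorem~18]{JS}}]\label{thm:main}
  For a generic matrix $D$ with separated variables, the number $\sigma$ of shortest-path trees
  toward $t$ satisfies
  \[
    \sigma \ \leq \ \min\left( \Phi(n,k),\ n^{n-2},\ \binom{m}{n-1} \right) \enspace .
  \]
  Algorithm~\ref{alg:traverse} lists the trees in one component of $\cG$, each with an inequality
  description of its cell.
  The list includes all trees with nonempty cell, and hence a tree and an inequality description
  for every region.
  The algorithm needs $O(k\cdot m^2\cdot\sigma+n^2)$ time and $O(k\cdot(n+m)\cdot\sigma)$ space.
\end{theorem}

\begin{proof}
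  A set $A(T)$ of size $i$ can be chosen in at most $\binom{k}{i}$ ways.
  It determines the $i+1$ roots, and $r_T$ sends each of the other $n-i-1$ nodes to one of them.
  So Lemma~\ref{lem:injection} yields $\sigma\leq\Phi(n,k)$.
  The other two bounds hold for all trees: a tree is determined by its underlying undirected tree,
  and it consists of $n-1$ of the $m$ arcs.

  Next, let $T$ and $T'$ be adjacent in $\cG$, with $f\in T$ replaced by $e\in T'$.
  Both arcs leave the same node~$v$.
  The path in $T'$ from the head of $e$ to $t$ avoids $v$, so it also lies in $T$; likewise for $f$
  with the roles of the trees reversed.
  Therefore
  \[
    c^T_e \ = \ p^{T'}_v - p^T_v \ = \ -c^{T'}_f \enspace .
  \]
  By Observation~\ref{obs:positive}, applied to both trees, $c^T_e$ takes both signs.
  This shows that Algorithm~\ref{alg:traverse} is a breadth-first search in~$\cG$.
  The cell of its first tree contains $(\lambda_1,\dots,\lambda_k)$.
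  By Lemma~\ref{lem:connected} it thus visits all trees with nonempty cell, and by
  Observation~\ref{obs:cells} their cells include all regions.
  A reduced cost of a shortest-path tree which does not take both signs is nonnegative on~$B$.
  Hence the recorded inequalities describe $P(T)$ within~$B$.

  It remains to count operations.
  Finding the first tree takes $O(n^2)$ time.
  Adding two affine functions, or finding the supremum or infimum of one on $B$, takes $O(k)$ time.
  Since $n\leq m+1$, we can compute all $p^T_v$ and $c^T_e$ for a given tree, and test whether it
  is a shortest-path tree, in $O(km)$ time.
  We keep the incidence vectors in $\{0,1\}^m$ of all trees queued so far in a binary trie, where a
  search or an insertion takes $O(m)$ time.
  At most $\sigma$ trees are queued, and each gives rise to at most $m$ candidates $T'$ at a cost
  of $O(km)$ each.
  This is the time bound.
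  The space bound follows since each queued tree is stored with at most $n+m$ affine functions and
  $O(m)$ nodes of the trie.
\end{proof}

The next example is not needed for the proof.
It illustrates the root map, and it justifies our reading of the theorem.

\begin{example}\label{ex:isolated}
  Take four nodes $a,b,s,t$, a variable arc $st$ of weight $x\in[1,\infty)$, and the constant arcs
  \[
    d_{ab}=2 \,,\quad d_{ba}=4 \,,\quad d_{bs}=8 \,,\quad d_{as}=16 \,,\quad
    d_{at}=32 \,,\quad d_{bt}=64 \enspace .
  \]
  Distinct powers of two are generic.
  Every tree contains $st$, so there are four possible root maps.
  Each of them occurs:
  \[
    \begin{array}{cclc}
      \toprule
      \text{other arcs} & (r(a),r(b)) & \text{nonconstant reduced costs} & \text{cell}\\
      \midrule
      ab,\ bs & (s,s) & 22-x,\ 56-x                 & [1,22]\\
      at,\ bs & (t,s) & x-22,\ x-16,\ 28-x,\ 56-x   & [22,28]\\
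      at,\ ba & (t,t) & x-16,\ x-28                 & [28,\infty)\\
      as,\ bt & (s,t) & 50-x,\ 16-x,\ x-44,\ x-56   & \emptyset\\
      \bottomrule
    \end{array}
  \]
  The remaining reduced costs of arcs outside the respective tree are positive constants.
  So these are shortest-path trees by Observation~\ref{obs:positive}, and there are no others by
  Lemma~\ref{lem:injection}.
  The last tree differs from each of the first three in two arcs.
  Thus it is isolated in $\cG$, and Algorithm~\ref{alg:traverse} outputs only three of the four
  trees.

  Now add a new target $t'$, with arcs of weights $\frac12,\frac14,\frac18,\frac1{16}$ from
  $a,b,s,t$.
  These four arcs form the only shortest-path tree toward $t'$, and its cell is all of~$B$.
  Yet column $t$ of $D^*$ still has three regions.
  So a run for one target cannot describe the regions of the entire matrix; those are the
  $k$-dimensional intersections of one region from each column.
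\end{example}

\section{Concluding remarks}
\label{sec:concluding}
\noindent
The proof of Lemma~\ref{lem:injection} never inspects the weight of a variable arc.
Hence the bounds on $\sigma$ persist if $k$ arcs carry arbitrary real functions of any number of
shared parameters, as long as the constant weights have distinct subset sums.
For the count, this removes the assumption of separated variables, an extension contemplated in
\cite[\S5]{JS}.

The two lemmas which we bypass serve a second purpose in \cite{JS}.
They enter the estimate for the number of regions in \cite[Proposition~24]{JS}, which is a separate
result and is not reproved here.

\end{document}
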